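# Matrix Thermalization by a Mass Quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collapsing dilaton shell proposed as a description of thermalization in BFSS matrix theory is a static black hole in time-dependent coordinates, and it produces no entropy. We construct fully nonlinear IIA supergravity solutions that do thermalize. They start in the ground state or a thermal state and are driven by a short pulse of traceless mass. We prove that they exist for all times, stay uniformly close to an explicit Vaidya metric, and relax exponentially to a black D0-brane whose temperature we determine. All estimates are uniform in the radial cutoff. In the fast limit we derive the one-point function and the retarded two-point function across the quench.

## 1 Introduction

Holography relates thermalization at strong coupling to black hole formation. BFSS matrix theory [1] is a natural place to test this relation, since it has finitely many degrees of freedom and a supergravity dual [2]. The equilibrium black hole and its quasinormal modes are well understood [3]. Much less is known about its formation.

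Craps, Evnin and Nguyen [4] addressed this question with an exact solution driven by a time-dependent dilaton source, and numerically computed a two-point function across a thin shell. Their background contains no propagating field. We show in Section 2 that its entropy never changes, and that the thin shell used in their numerics requires additional matter.

Here we obtain that matter from IIA supergravity itself. We add to the Hamiltonian a term proportional to $\sum_iJ_i(t)\,\mathrm{Tr}X_i^2$, with $\sum_iJ_i=0$ and
$$J(t)=\epsilon\,\tau^{-2}j(t/\tau).\tag{1.1}$$
The profile $j\neq0$ is any smooth function supported in $[0,1]$. We normalize it so that
$$M_1\equiv\frac{c_0}{36}\iint\frac{J(t)\cdot J(t')}{|t-t'|^{4/5}}\,dt\,dt'=\epsilon^2\tau^{-14/5},\qquad c_0=\frac{\sqrt\pi}{\Gamma(\frac{11}{10})\Gamma(\frac25)}.\tag{1.2}$$
The source excites scalars $y_i$ that deform the $S^8$. The two-dimensional metric and the dilaton take the form
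$$ds^2=-\frac{e^{\beta}}{z^2}\left(2\,dv\,dz+A\,dv^2\right),\qquad\phi=\frac{21}{10}\log z.\tag{1.3}$$
For $v\le0$ we take $y=\beta=0$ and $A=1-M_0z^{14/5}$ with $M_0\ge0$. Define
$$\ell=(M_0+M_1)^{-5/14},\qquad\eta=\epsilon\,\ell/\tau\le(\tau/\ell)^{2/5}.$$
For a quench of the ground state, $\eta=\epsilon^{2/7}$.

Assume that $\epsilon$ and $M_0\tau^{14/5}$ are smaller than a constant depending only on $j$. This allows an arbitrarily large impulse $\int J\,dt$, provided that it is delivered quickly enough. Impose the source at any sufficiently small radial cutoff $z=\delta$. We prove the following statements, with constants that depend only on $j$.

**(i) Existence and final temperature.** There is a unique smooth solution for all $v$ on $\delta\le z\le Z_*\ell$, where $Z_*>1$ is a fixed number. After the pulse its mass parameter is constant, and
$$M=M_0+M_1\left[1+O(\epsilon+M_0\tau^{14/5})\right],\qquad T=\frac7{10\pi}M^{5/14}.\tag{1.4}$$

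**(ii) Vaidya geometry.** Uniformly in this region,
$$A=1-m(v)z^{14/5}+O(\eta^2),\qquad\beta=O(\eta^2),\tag{1.5}$$
$$m(v)=M_0+\frac5{18}\int_0^v|\dot g|^2dv',\qquad g(v)=-2^{1/10}c_0\int_0^\infty t^{1/10}J(v-t)\,dt.\tag{1.6}$$
The sphere at $z=Z_*\ell$ is trapped for all $v\ge C\tau$.

**(iii) Relaxation.** There is a numerical constant $\gamma>0$ such that, for $v\ge\ell$,
$$|y|\le C\eta\,(z/\ell)^{4/5}e^{-\gamma v/\ell},\qquad|A-1+Mz^{14/5}|+|\beta|\le C\eta^2e^{-2\gamma v/\ell}.\tag{1.7}$$
The entropy therefore rises from its initial value, proportional to $M_0^{9/14}$, to a value proportional to $M^{9/14}$.

**(iv) Correlators.** As $\tau/\ell\to0$, the one-point function, divided by the impulse, tends to the thermal retarded function at the final temperature. For a ground-state quench with $J_1=J_2$, the retarded two-point function of $\mathrm{Tr}(X_1^2-X_2^2)$ tends to the thin-shell expression (6.5).

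The closest earlier work is that of Bhattacharyya and Minwalla [5], who obtained AdS-Vaidya from a weak marginal source in a formal amplitude expansion. The power of $\tau$ in (1.2) is the fast-quench scaling of [6]. Nonlinear stability of an already existing AdS black hole, coupled to a Klein-Gordon field in four dimensions, was proved under symmetry assumptions in [7,8]. Correlators on prescribed Vaidya backgrounds were related to quasinormal modes in [9,10]. To our knowledge, neither a Vaidya limit with error bounds nor a complete evolution from the BFSS ground state to a black D0-brane has been derived before. Our tools include twisted derivatives [11], the superpotential form of the mass [12], redshift multipliers [13] and the null evolution scheme of [14].

The results have limits. The solutions are constructed with error bounds rather than in closed form, and strong, slow quenches are not covered. We do not determine the optimal $\gamma$. The bounds on observables hold for every limit point as $\delta\to0$, but at fixed $\epsilon$ we do not prove that this limit point is unique. The operator $T^{--}$ studied in [4] lies outside our truncation.

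Section 2 reviews the duality and the dilaton shell. Section 3 reduces the field equations to a first-order system, and Section 4 fixes the boundary conditions. Section 5 derives (i)–(iii), and Section 6 derives (iv). The estimates are proved in the appendices.

## 2 Review of D0-Brane Holography and the Dilaton Shell

We use the dual frame of [4] and write
$$n=\tfrac95,\qquad d=n+1=\tfrac{14}5,\qquad\kappa=\tfrac1{10}.$$
The black D0-brane is (1.3) with $\beta=0$ and $A=1-Mz^d$. Its entropy is proportional to $z^{-n}$ at the horizon. Supergravity applies for $\lambda^{-1/3}\ll z\ll N^{10/21}\lambda^{-1/3}$, where $\lambda$ is the 't Hooft coupling [2]. At large $N$, all of $\delta$, $\tau$ and $\ell$ can be placed in this window.

The solution of [4] is
$$ds^2=-\frac1{x^2}\Big[2\,dv\,dx+\Big(1+\tfrac{20}{21}\dot\phi^{(0)}x-M_0e^{\frac43\phi^{(0)}}x^d\Big)dv^2\Big],\qquad\phi=\phi^{(0)}(v)+\tfrac{21}{10}\log x.\tag{2.1}$$
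Set $\Omega=e^{10\phi^{(0)}/21}$, $z=\Omega x$ and $\bar v=\int\Omega\,dv$. Direct substitution turns (2.1) into the static black D0-brane of mass $M_0$ in the coordinates $(\bar v,z)$. This is an instance of the Birkhoff theorem for dilaton gravity [15]. In particular, the entropy is constant.

The same transformation gives the retarded kernel for every profile $\phi^{(0)}$. For a field of dimension $\Delta$, the source and response are the coefficients of $x^{d-\Delta}$ and $x^\Delta$. Hence
$$G(t,t')=\Omega(t)^{\Delta}\,\Omega(t')^{\Delta-n}\,G_{\rm static}\big(\bar v(t)-\bar v(t')\big).\tag{2.2}$$
For the breathing mode, $\Delta=28/5$. The kernel across the shell thus vanishes in the limit $\Omega(t')\to0$ that [4] uses to model an initial ground state.

The numerical computation of [4] instead matches the field at fixed $x$. This omits the delta function in $\dot\phi^{(0)}$ and describes a shell of null dust. Statement (ii) shows that such a shell does arise from IIA supergravity, through a different source.

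## 3 Reduction to a First-Order System

The two-dimensional $SO(9)$ gauged supergravity of [16] is a consistent truncation: each of its solutions lifts to a solution of IIA supergravity on $S^8$ [17] (see also [18]). We keep the metric, the dilaton and the diagonal scalars $T_{ij}=e^{y_i}\delta_{ij}$, with $\sum_iy_i=0$. These are exactly the bosonic fields invariant under the diagonal matrices in $SO(9)$, so this further truncation is consistent. With $z=e^{10\phi/21}$, the dual frame action is [16,20]
$$I\propto\int d^2x\sqrt{-g}\;z^{-n}\Big[R+n(n-1)\frac{(\partial z)^2}{z^2}-\frac14|\partial y|^2-V\Big],\tag{3.1}$$
$$V=-\frac2{25}\Big[\Big(\sum e^{y_i}\Big)^2-2\sum e^{2y_i}\Big].$$
At $y=0$ it reduces to the dilaton gravity of [4].

Let $\nabla$ be the gradient on the hyperplane $\sum y_i=0$, and define
$$W=\tfrac19\sum e^{y_i},\qquad\xi=4n\nabla\log W,\qquad H=\nabla\xi,\qquad K=\tfrac n2-H.$$
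The vector $\xi$ is bounded, the matrix $K$ is symmetric, and
$$V=W^2\left(\tfrac14|\xi|^2-nd\right),\qquad\xi=\tfrac45y+O(|y|^2),\qquad K=\kappa+O(|y|).$$

Dots and primes denote $\partial_v$ and $\partial_z$. We introduce $\psi,u,w,q$ and a mass function $\mu$ by
$$\psi=z^{-4/5}y,\quad u=z^{-n/2}\Big(y'-\frac\xi z\Big),\quad w=z^{-n/2}\dot y,\quad q=w-\tfrac12Au,\quad A=e^\beta W^2-\mu z^d.\tag{3.2}$$
For small $y$ this gives
$$\dot\psi=z^{1/10}w,\qquad\psi'=z^{1/10}u+O(z^{-1/5}|\psi|^2).\tag{3.3}$$

Appendix A shows that the radial gravitational equations become
$$\beta'=-\frac z{4n}|y'|^2,\qquad\mu'=-\frac{e^\beta W^2}{4n}|u|^2,\qquad A'=-d\,\mu z^n+\frac{e^\beta W^2|\xi|^2}{4nz}.\tag{3.4}$$
The scalar equation becomes, without approximation,
$$\dot u-\tfrac12(Au)'=\frac Kzq+F_1,\qquad q'=-\frac A{2z}Ku+F_2,\tag{3.5}$$
with $F_1=F_2=-S$ and $S=\frac12\mu z^{-1/10}H\xi$.

For any $F_1,F_2$ and any weights $a(z),b(z)$, the system (3.5) implies
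$$\partial_v(a|u|^2)+\Phi'=\tfrac12(aA'-a'A)|u|^2+b'|q|^2+\frac{2a-bA}z\,u\cdot Kq+2aF_1\cdot u+2bF_2\cdot q,\tag{3.6}$$
where $\Phi=b|q|^2-\frac12aA|u|^2$. No time derivative of the metric appears in this identity. This is what lets us follow the solution through a rapid collapse.

## 4 Boundary Conditions and Injected Energy

The fields $y_i$ are dual to the traceless part of $\mathrm{Tr}X_i^2$, of dimension $4/5$ [3,19]. The expectation value is therefore the leading coefficient, of $z^{4/5}$, and the source is the coefficient of $z^2$. At $z=\delta$ we impose
$$\beta=0,\qquad Ay'-\dot y-\frac{W^2\xi}z=zJ(v).\tag{4.1}$$
The term containing $W$ plays the role of the superpotential counterterm. Equation (4.1) also fixes the normalization of $J$.

The observables are $\mathcal O(v)=\psi(v,\delta)$ and $M(v)=\mu(v,\delta)$. The boundary condition and the remaining gravitational constraint then read
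$$\tfrac12Au-q=\delta^{1/10}J+M\delta^{9/10}\xi,\qquad\dot M=-\frac1{2n}J\cdot\dot{\mathcal O}.\tag{4.2}$$
Thus $M$ is exactly conserved when $J=0$. The equations are invariant under a common rescaling of $v,z,\delta$, if $J$ has dimension $2$ and $M$ has dimension $d$.

**Linear solution.** Around the ground state, $\psi$ obeys $\partial_t^2\psi=z^{1/5}\partial_z(z^{-1/5}\partial_z\psi)$ with $t=v+z$. Convolving the solution $(t^2-z^2)_+^{1/10}$ with the source gives
$$\psi_L=-c_0\int_0^\infty J(v-t)\,[t(t+2z)]^{1/10}dt.\tag{4.3}$$
The fields $u_L=z^{-1/10}\psi_L'$, $w_L=z^{-1/10}\dot\psi_L$ and $q_L=w_L-u_L/2$ solve (3.5) with $A=1$, $K=\kappa$ and no forcing. They satisfy
$$z^{-1/10}(u_L-w_L)=\frac{c_0}5z^{4/5}\int_0^\infty\frac{J(v-t)\,dt}{[t(t+2z)]^{9/10}}=J(v)+O(z^{4/5}),\tag{4.4}$$
because $c_0=10/B(\frac1{10},\frac25)$ gives the kernel unit integral.

Let $\sigma=v+\tau$, and write $\eta=\epsilon/\tau$ in the chosen unit of length, so that $M_1=\eta^2\tau^{-4/5}$. The symbol $\lesssim$ hides constants depending only on $j$. Differentiating the kernel in (4.3), and treating $v\le2\tau$ and $v\ge2\tau$ separately, gives
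$$\begin{aligned}|\psi_L|&\lesssim\eta\,\sigma^{1/10}(\sigma+z)^{1/10},\\|u_L|+z|u_L'|&\lesssim\eta\,\sigma^{1/10}z^{-1/10}(\sigma+z)^{-9/10},\\|w_L|&\lesssim\eta\,\sigma^{-9/10}z^{-1/10}(\sigma+z)^{1/10}.\end{aligned}\tag{4.5}$$
In particular, $\int_0^\infty|u_L|^2dz\lesssim\eta^2\sigma^{-4/5}$.

The work done in this approximation is $M_L(v)=-\frac1{2n}\int_0^vJ\cdot\dot\psi_L|_{z=0}\,dv'$. For $v\ge\tau$ it equals $M_1$, by (4.3). Since $w_L\to\dot g$ as $z\to\infty$, the identity (3.6) with $a=\frac12$ and $b=1$ gives
$$M_0+M_L(v)=m(v)+\frac1{4n}\int_0^\infty|u_L|^2dz.\tag{4.6}$$
It follows that $M_1>0$ and that
$$0\le M_0+M_1-m(v)\lesssim\eta^2\sigma^{-4/5}.\tag{4.7}$$

## 5 Nonlinear Collapse and Relaxation

We write $\|\cdot\|$ for the $L^2$ norm in $z$ on a slice of constant $v$. The norm $\|\cdot\|_{L^pL^2}$ includes a further $L^p$ norm in time. Hats denote differences from the linear solution, as in $\hat u=u-u_L$.

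**Early times.** Choose any unit of length in which $\bar M\equiv M_0+M_1\le1$. Appendix B proves that there is $v_1\in(0,\frac12]$, depending only on $j$, with the following property. For $\tau\le v_1$ and small $\eta$, the solution exists on $0\le v\le v_1$, $\delta\le z\le2-v$, and obeys
$$\mathcal B(v)\equiv\sup_{[0,v]}\big(\|\hat u\|+\|\hat\psi\|_\infty\big)+\|z^{-1/5}(\hat u,\hat q)\|_{L^2L^2}\lesssim\eta\,(\bar M\sqrt v+\eta),\tag{5.1}$$
$$|M-M_0-M_L|\lesssim M_1\tau^{1/5}\big(\bar M+\sqrt{M_1}\big),\tag{5.2}$$
$$|\mu-m(v)|\lesssim|M-M_0-M_L|+\eta^2/z,\qquad|\beta|+|W-1|\lesssim\eta^2z^{8/5}.\tag{5.3}$$

We apply this result twice. First choose units in which $\tau=v_1$. Then (5.2) is the scale-invariant bound
$$|M-M_0-M_L|\lesssim M_1(\epsilon+M_0\tau^{14/5}),\tag{5.4}$$
which gives (1.4).

Next choose units in which $\ell=1$, and keep them from now on. By uniqueness, the two solutions agree where both are defined. The right side of (5.4) is now $\lesssim M_1\tau^{7/5}\le\eta^2$. Hence (5.3) gives
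$$|\mu-m(v)|\lesssim\eta^2/z,\qquad|A-1+m(v)z^d|\lesssim\eta^2z^{8/5}.\tag{5.5}$$

**Late times.** Let $\mathcal N=\|u\|+\|\psi\|_\infty$. Equations (4.5) and (5.1) give $\mathcal N(v_1)\lesssim\eta$, while $M=1+O(\eta^2)$. Appendix C proves that there are numerical constants $Z_*\in(1,\frac32)$ and $\gamma>0$ such that these data evolve for all $v\ge v_1$ on $\delta\le z\le Z_*$, with
$$\mathcal N(v)\lesssim\eta e^{-\gamma v},\qquad|\mu-M|\lesssim\mathcal N^2,\qquad|\beta|+|A-1+Mz^d|\lesssim\mathcal N^2z^{8/5}.\tag{5.6}$$
This completes (i) and (iii). Together with (4.7), it also extends (5.5) to all times.

Finally, (4.7) gives $m(v)\ge1-C(\tau/\sigma)^{4/5}$, so $A(v,Z_*)<0$ for $v\ge C\tau$. The area of the $S^8$, which is proportional to $z^{-n}$, then decreases along both future null directions. This completes (ii).

## 6 Response Functions in Matrix Theory

Let $h=1-z^d$. On the static black hole, an ingoing mode $\psi=e^{sv}f_s(z)$ satisfies
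$$\big(z^{-1/5}(hf_s'-sf_s)\big)'-sz^{-1/5}f_s'=\tfrac{16}{25}z^{3/5}f_s,\tag{6.1}$$
with $f_s$ analytic at the horizon and $f_s(1)=1$. Define
$$\Pi(s)=\lim_{z\to0}z^{-1/5}(hf_s'-sf_s),\qquad\chi_s=f_s\exp\Big(-2s\int_0^z\frac{dz'}h\Big).\tag{6.2}$$
The thermal retarded function $G_T$ has Laplace transform $f_s(0)/\Pi(s)$. The zeros of $\Pi$ are the quasinormal frequencies, with $s=-i\omega$.

Appendix D shows that the nonlinear solution obeys, for each fixed $s>d$,
$$\Pi(s)\int_0^\infty e^{-sv}\mathcal O\,dv=f_s(0)\int_0^\infty e^{-sv}J\,dv-\int_0^1z^{-1/5}(\chi_s\psi'-\chi_s'\psi)\Big|_{v=0}dz+O(\eta^2).\tag{6.3}$$
A linear probe of unit size obeys the same identity with error $O(\eta)$. The appendix also shows that the resulting convergence of Laplace transforms implies locally uniform convergence for $v>0$.

**One-point function.** For the quench itself, $\psi$ vanishes at $v=0$. As $\tau\to0$, the integral of $J$ in (6.3), divided by $\eta$, tends to $\int j$. Therefore
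$$\frac{\mathcal O(v)}\eta\longrightarrow G_T(v)\int_0^1j(t)\,dt.\tag{6.4}$$
The system thus responds linearly about the final state, whose temperature is fixed nonlinearly by (1.4). In [4], by contrast, the one-point functions follow the source instantaneously.

**Thermalizing two-point function.** Take $M_0=0$ and $J_1=J_2$. Add an infinitesimal source $J_p(t')(1,-1,0,\dots,0)$, with $J_p$ smooth and compactly supported in $t'<0$. As $\delta\to0$, the probe field at $v=0$ tends to (4.3) with $J$ replaced by $J_p$.

Its response at $t>0$ is bounded by $Ce^{-\gamma t}$, uniformly in $\epsilon$ and $\delta$. As $\epsilon\to0$, identity (6.3) shows that it converges to $\int G(t,t')J_p(t')\,dt'$, where
$$\int_0^\infty e^{-st}G(t,t')\,dt=\frac{c_0}{\Pi(s)}\int_0^1z^{-1/5}\big(\chi_s\partial_z-\chi_s'\big)\big[|t'|(|t'|+2z)\big]^{1/10}dz.\tag{6.5}$$
This is the correlator of the thin-shell Vaidya geometry, now derived as a limit of smooth supergravity solutions.

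As a check, let $t'\to0^-$. The right side tends to $\frac{c_0}52^{-4/5}B(\frac45,\frac1{10})\,f_s(0)/\Pi(s)$. The prefactor equals $1$ by the duplication formula, so $G$ joins continuously onto $G_T$.

## A Field Equations and Local Existence

In the gauge (1.3), the action (3.1) gives
$$\beta'=-\frac z{4n}|y'|^2,\qquad(z^{-d}A)'=\frac1nz^{-d-1}e^\beta V,\tag{A.1}$$
$$\partial_v(z^{-n}y')+\big(z^{-n}(\dot y-Ay')\big)'=-2z^{-n-2}e^\beta\nabla V,\tag{A.2}$$
$$\mathcal C\equiv\partial_v(z^{-d}e^{-\beta}A)+\frac{z^{-n}e^{-\beta}}{2n}\,\dot y\cdot(\dot y-Ay')=0.\tag{A.3}$$
The dilaton equation follows from these by the Bianchi identity. Substituting $A=e^\beta W^2-\mu z^d$ in (A.1) gives (3.4).

With $P=\dot y-\frac12Ay'$, equation (A.2) reads
$$P'=\frac n{2z}\big(P-\tfrac12Ay'\big)-\frac{e^\beta}{z^2}\nabla V.$$
Insert $P=z^{n/2}q-A\xi/2z$ and $y'=z^{n/2}u+\xi/z$. Then use (A.1) and $\nabla V=\frac V{2n}\xi+\frac12W^2H\xi$. The terms containing neither $u$ nor $q$ combine to $(A-e^\beta W^2)H\xi/2z^2$, which gives the second equation of (3.5). The first follows from the identity $\dot u=w'+Kw/z$.

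Equations (A.1) and (A.2) imply $\mathcal C'=-\beta'\mathcal C$. It therefore suffices to impose (A.3) at $z=\delta$, where it is the mass law in (4.2).

**Evolution.** Consider a region $\delta\le z\le Z(v)$. On each slice, the data $(u,\mathcal O,M)$ determine $y,\beta,\mu,A,q$ by radial integration, with $q(v,\delta)$ given by (4.2). What remains is a transport equation for $u$ along $dz/dv=-A/2$, coupled to the mass law and to $\dot{\mathcal O}=\delta^{1/10}w(v,\delta)$. The right sides are smooth functionals that lose no $z$ derivatives.

Suppose that
$$A(v,\delta)>0,\qquad\dot Z<-\tfrac12A(v,Z).\tag{A.4}$$
Then characteristics leave the region at both ends, and no further boundary data are needed. Picard iteration along them gives a unique smooth local solution, as in [14]. The fields $q+\frac12Au$ and $z^{-n/2}\dot y$ coincide, since both solve $w'+Kw/z=\dot u$ with the same value at $z=\delta$.

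If $\|u\|$, $\|y\|_\infty$ and $M$ remain bounded, then so do $A$ and $A'$, and $|q|\le C_\delta(1+\|u\|_\infty)$. Gronwall's inequality along characteristics then bounds $\|u\|_\infty$, and inductively all derivatives. The solution thus continues as long as these three quantities are bounded and (A.4) holds with a margin.

## B Estimates During the Collapse

### B.1 A linear estimate

Let $Z=2-v$ and $v\le\frac12$. Suppose that $A<2$, $|A-1|+z|A'|\lesssim z^{8/5}$ and $|K-\kappa|\lesssim z^{4/5}$. Let $(u,q)$ solve (3.5) with arbitrary forcing, and with $\frac12Au-q=r$ at $z=\delta$. We claim that
$$\sup_v\|u\|+\|z^{-1/5}(u,q)\|_{L^2L^2}\lesssim\|u(0)\|+\|F_1\|_{L^1L^2}+\|z^{1/5}F_2\|_{L^2L^2}+\delta^{-3/10}\|r\|_{L^2}.\tag{B.1}$$

Use (3.6) with $a=1+\frac12z^{3/5}$ and $b=2-z^{3/5}$. The quadratic form on its right side is at most
$$-z^{-2/5}\Big(\tfrac3{20}|u|^2+\tfrac35|q|^2-\tfrac15|u||q|\Big)+Cz^{2/5}|u|(|u|+|q|)\le-\tfrac1{10}z^{-2/5}(|u|^2+|q|^2)+C|u|^2.$$
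The inner boundary contributes $a(\frac A2-1)|u|^2-b|q|^2\le0$ to $\frac d{dv}\int a|u|^2dz$.

At the cutoff, $2a-bA=2\delta^{3/5}+O(\delta^{8/5})$. Its contribution is therefore
$$\Phi=-\tfrac14A(2a-bA)|u|^2-bA\,u\cdot r+b|r|^2\le C\delta^{-3/5}|r|^2.$$
The Cauchy-Schwarz and Gronwall inequalities now give (B.1).

### B.2 Proof of (5.1)–(5.3)

We use a continuity argument. Assume on $[0,v]$ that
$$\mathcal B\le\eta,\qquad|M-M_0-M_L|\le M_1,\qquad A\le\tfrac74.\tag{B.2}$$
The constants below do not depend on $v_1$.

By (4.5), we have $|\psi|\lesssim\eta$, $\|u\|^2\lesssim M_1$ and $|u_L|+z|u_L'|\lesssim\eta/z$. Since $z|y'|^2\lesssim z^{14/5}|u|^2+\eta^2z^{3/5}$, equations (3.4) give
$$|\beta|+|W-1|\lesssim\eta^2z^{8/5},\quad|\mu|\lesssim\bar M,\quad|A-1|+z|A'|\lesssim\bar Mz^{8/5},\quad|K-\kappa|\lesssim\eta z^{4/5}.$$

The difference $(\hat u,\hat q)$ has zero initial data and solves (3.5) with
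$$F_1=\tfrac12\big((A-1)u_L\big)'+\frac{K-\kappa}zq_L-S,\qquad F_2=-\frac{AK-\kappa}{2z}u_L-S.$$
Using $\|S\|\lesssim\bar M\eta$ and (4.5), we find
$$\|F_1\|\lesssim\bar M\eta+\eta^2\sigma^{-9/10},\qquad\|z^{1/5}F_2\|\lesssim\bar M\eta+\eta^2\sigma^{-2/5}.$$
The first power of $\sigma$ is integrable and the second is square integrable, uniformly in $\tau$.

By (4.2) and (4.4), the boundary mismatch $r$ is $O(\delta^{9/10})$ at fixed parameters. Its contribution to (B.1) is therefore below $\eta^2$ for small $\delta$. Thus (B.1) bounds the $\hat u$ and $\hat q$ terms in $\mathcal B$ by $C\eta(\bar M\sqrt v+\eta)$.

To bound $\hat\psi$, use (3.3) and $\hat w=\hat q+\frac12A\hat u+\frac12(A-1)u_L$. They give
$$\|\hat\psi\|_\infty\lesssim\|\hat\psi\|+\int|\hat\psi'|\,dz\lesssim\int_0^v\|\hat w\|\,dv'+\|\hat u\|+\eta^2.$$
This proves (5.1).

Next integrate the mass law by parts. Since $\sup|J|+\int|\dot J|\lesssim\eta/\tau$ and $J=0$ for $v>\tau$,
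$$|M-M_0-M_L|\lesssim\tau^{-1}\eta^2\big(\bar M\sqrt\tau+\eta\big).$$
Substituting $\eta^2=M_1\tau^{4/5}$ gives (5.2).

Finally, (3.4) and (4.6) give
$$\mu-m=(M-M_0-M_L)+\frac1{4n}\Big(\int_0^\infty|u_L|^2dz'-\int_\delta^ze^\beta W^2|u|^2dz'\Big).$$
Because $\eta\sigma^{-2/5}\le1$, we have $\|u_L\|\|\hat u\|\lesssim\eta^2\sigma^{-2/5}(\sqrt v+\eta)\lesssim\eta^2$. The bracket therefore equals $\int_z^\infty|u_L|^2dz'+O(\eta^2)$, and this integral lies between $0$ and $C\eta^2/z$. This proves (5.3) and shows that $\mu\ge-C(v_1^{1/5}+\eta^2)$.

Choosing $v_1$ small, and then $\eta$ small, improves all three assumptions in (B.2). Appendix A continues the solution to $v=v_1$.

## C Late-Time Decay

Assume that $\mathcal N^2\le\eta$. Integrating (3.4) gives the last two bounds in (5.6). It also gives $|A-h|+z|A'-h'|\lesssim\eta z^{8/5}$.

### C.1 Removing the potential

The static solution of (6.1) is $f_0={}_2F_1(\frac27,\frac27;1;h)$. It is positive, bounded and decreasing on $[0,1]$. Write $\theta=f_0'/f_0=-z^{1/5}\vartheta$. Integrating (6.1) from $z$ to $1$ gives
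$$h\vartheta f_0=\tfrac{16}{25}\int_z^1x^{3/5}f_0(x)\,dx\le\tfrac25(1-z^{8/5})f_0.$$
Hence $0<\vartheta\le\frac25$ on $[0,1]$. We also have
$$(h\theta)'+h\theta^2-\frac{2\kappa}zh\theta=\tfrac{16}{25}z^{4/5},\qquad|\theta|+z|\theta'|\lesssim z^{1/5}.\tag{C.1}$$

Let $\zeta=z^{-1/10}\psi$. Then $\dot\zeta=w$ and $\zeta'=u-\kappa\zeta/z+\varrho$, with $\varrho=O(z^{-3/10}|\psi|^2)$. Define
$$\tilde u=u-\theta\zeta,\qquad\tilde q=q+\tfrac12A\theta\zeta,\qquad\tilde K=K-z\theta.$$
Substitution shows that $(\tilde u,\tilde q)$ solves (3.5), with $\tilde K$ in place of $K$ and $F_1=F_2=\mathcal R$, where
$$2\mathcal R=\Big[(A\theta)'+A\theta^2-\frac{A\theta}z(\kappa+K)\Big]\zeta+A\theta\varrho-2S.$$
The leading term cancels by (C.1), leaving $\|\mathcal R\|\lesssim\sqrt\eta\,\mathcal N$. Furthermore,
$$(\psi/f_0)'=z^{1/10}(\tilde u+\varrho)/f_0,\tag{C.2}$$
so $\mathcal N$ is equivalent to $\|\tilde u\|+|\mathcal O|$.

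### C.2 A decaying energy

Apply (3.6) with $b=2-z^{3/5}$ and $a=\frac12bh+z^{3/5}$. For $A=h$ and $K=\kappa$, the quadratic form is
$$-z^{-2/5}\Big[Q|\tilde u|^2+\tfrac35|\tilde q|^2-2\tilde K\,\tilde u\cdot\tilde q\Big],\qquad Q=\tfrac3{20}(1-z^{2d})+\tfrac75z^d.$$
On $[0,1]$, the inequality $z^{12/5}\le\frac17+\frac67z^d$ gives
$$\tilde K^2\le\Big(\tfrac1{10}+\tfrac25z^{6/5}\Big)^2\le\tfrac1{50}+\tfrac8{25}z^{12/5}\le\tfrac{23}{350}+\tfrac{48}{175}z^d<\tfrac9{100}+\tfrac34z^d\le\tfrac35Q.$$
The bracket is therefore uniformly positive definite. Fix $Z_*>1$ close enough to $1$ that this remains true on $[0,Z_*]$, with $a$ and $f_0$ positive there.

For small $\eta$, definiteness persists for the actual $A$ and $K$. Also $A(v,Z_*)<0$, so (A.4) holds and the inner boundary contributes with a favorable sign.

Set $r=\frac12A\tilde u-\tilde q=A\tilde u-w$. At the cutoff, (4.2) gives $r=\delta^{1/10}\vartheta\mathcal O+O(\delta^{17/10}|\mathcal O|)$. There we also have $w=\delta^{-1/10}\dot{\mathcal O}$ and $a-\frac12bA\ge\frac12\delta^{3/5}$. Hence
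$$\Phi=-b\,w\cdot r-\tfrac12A\big(a-\tfrac12bA\big)|\tilde u|^2\le-\tfrac12b\vartheta\,\frac d{dv}|\mathcal O|^2+C\delta|\mathcal O|^2.$$
Define
$$\mathcal E_0=\int a|\tilde u|^2dz+\tfrac12(b\vartheta)|_{z=\delta}\,|\mathcal O|^2,\qquad D=\|z^{-1/5}(\tilde u,\tilde q)\|^2.$$
We have shown that
$$\dot{\mathcal E}_0\le-cD+C\|\mathcal R\|^2+C\delta\mathcal N^2.\tag{C.3}$$

It remains to control $|\mathcal O|^2$. Let $k=(Z_*-z)z^{-1/10}$ and $Y=\int k\tilde u\,dz$, and let $\bar\psi$ be the mean of $\psi/f_0$ over the slice. The system implies $\dot{\tilde u}-r'=-\tilde Kr/z+2\mathcal R$. Moreover, $k'+k\tilde K/z=O(z^{-3/10})$ is square integrable. Together with (C.2), these facts give
$$\dot Y=-(Z_*-\delta)\vartheta(\delta)\,\mathcal O+O\big(\sqrt D+\|\mathcal R\|+\delta\mathcal N\big),\qquad\bar\psi=\frac{\mathcal O}{f_0(\delta)}+O\big(\sqrt D+\sqrt\eta\,\mathcal N\big),$$
as well as $|Y|+|\dot{\bar\psi}|\lesssim\sqrt D$. Consequently,
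$$\frac d{dv}(Y\cdot\bar\psi)\le-c|\mathcal O|^2+CD+C\|\mathcal R\|^2+C(\eta+\delta)\mathcal N^2.$$

For a small numerical constant $\varsigma>0$, the functional $\mathcal E=\mathcal E_0+\varsigma\,Y\cdot\bar\psi$ is equivalent to $\mathcal N^2$. For small $\eta$ and $\delta$ it obeys
$$\dot{\mathcal E}\le-3\gamma\mathcal E-cD+C\|\mathcal R\|^2.\tag{C.4}$$
Since $\|\mathcal R\|^2\lesssim\eta\mathcal E$, we obtain $\mathcal N\lesssim\eta e^{-\gamma v}$ and $\int_{v_1}^\infty D\,dv\lesssim\eta^2$. This improves the assumption $\mathcal N^2\le\eta$. Appendix A then gives global existence and completes (5.6).

## D Estimates for the Correlators

Constants in this appendix may also depend on $s$ and $J_p$.

**The probe.** When $J_1=J_2$, the background is even under $y_1\leftrightarrow y_2$ and the probe is odd. The metric and $\mu$ therefore do not vary at first order.

Linearizing (3.5) gives the same system for $(u_p,q_p)$, with $K$ replaced by its eigenvalue $\kappa+O(\eta z^{4/5})$ in the probe direction. Both forcing terms contain $-\frac8{25}\mu z^{7/10}\psi_p(1+O(\eta))$. In addition, $F_1$ contains a term $O(z^{-1/5}|\psi_p||q|)$, and $F_2$ contains a term $O(z^{-1/5}|\psi_p||u|)$. The error in (3.3) becomes $O(\eta z^{-1/5}|\psi_p|)$.

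For $v\le0$ the background is the ground state. After a rescaling, (B.1) applied to the difference from (4.3) shows that the data at $v=0$ converge in the norm $\mathcal N_p$ as $\delta\to0$.

For $0\le v\le v_1$, equations (4.5) and (5.1) give $\|z^{-1/5}q\|_{L^1L^2}+\|u\|_{L^2L^2}\lesssim\eta$. Estimate (B.1), with $\psi_p$ bounded as in B.2, then yields
$$\sup\mathcal N_p+\|z^{-1/5}(u_p,q_p)\|_{L^2L^2}\lesssim\mathcal N_p(0)+(\sqrt{v_1}+\eta+\delta)\sup\mathcal N_p.$$
The last term is absorbed if $v_1$ was chosen small enough.

For $v\ge v_1$, Appendix C applies with forcing terms of norm $\lesssim(\eta+\sqrt D)\mathcal N_p$, where $D$ refers to the background. Thus $\dot{\mathcal E}_p\le-(2\gamma-CD)\mathcal E_p-cD_p$. Since $D$ is integrable, $\mathcal N_p\lesssim e^{-\gamma v}$ and $\int D_p\,dv\lesssim1$.

**Green's identity.** The function $\chi=e^{-sv}\chi_s$ is the time reverse of the ingoing mode. It therefore solves
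$$\big(z^{-1/5}(h\chi'-\dot\chi)\big)'-z^{-1/5}\dot\chi'=\tfrac{16}{25}z^{3/5}\chi.\tag{D.1}$$
It has bounded first derivatives and vanishes like $(1-z)^{2s/d}$ at the horizon. At $z=0$ it satisfies $z^{-1/5}(h\chi'-\dot\chi)\to e^{-sv}\Pi(s)$.

Now set $r=Au-w$, so that (3.5) gives $\dot u-r'=-Kr/z+F_1+F_2$. Multiply by $z^{-1/10}\chi$ and integrate over $v\ge0$ and $\delta\le z\le1$:
$$\int z^{-1/10}\chi r\Big|_{z=\delta}dv-\int z^{-1/10}\chi u\Big|_{v=0}dz=\iint z^{-1/10}\Big[\dot\chi u-\chi'r-\chi\frac{K-\kappa}zr+\chi(F_1+F_2)\Big].$$
On the right, make the replacements
$$u\to z^{-1/10}\psi',\qquad r\to z^{-1/10}(h\psi'-\dot\psi),\qquad K\to\kappa,\qquad F_1+F_2\to-\tfrac{16}{25}z^{7/10}\psi.$$
Integration by parts, with (D.1) and (4.2), then gives (6.3) up to terms that vanish with $\delta$.

The replacements change the integrand by at most a constant times
$$e^{-sv}\Big[\eta z^{-2/5}|\psi|+\eta z^{-3/10}(|u|+|w|)+z^{-1/10}|A-h||u|+z^{3/5}|\mu-1||\psi|\Big].\tag{D.2}$$
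By (4.7) and (5.5), $|A-h|\lesssim\eta^2(1+\sigma^{-4/5})z^{8/5}$ and $|\mu-1|\lesssim\eta^2(\sigma^{-4/5}+z^{-1})$. For the background, $\|\psi\|_\infty$, $\|zu\|$ and $\int e^{-sv}(\|u\|+\|w\|)\,dv$ are all $O(\eta)$. The integral of (D.2) is therefore $O(\eta^2)$.

For the probe, these norms are $O(1)$, and there is an additional term $e^{-sv}z^{-3/10}|\psi_p|(|u|+|q|)$. The total error is $O(\eta)$.

**Convergence in time.** Averaging (3.3) over $\delta\le z\le\delta+L$, for small $L$, gives
$$|\mathcal O(v)-\mathcal O(v')|\lesssim L^{3/5}\sup_{[v,v']}\mathcal N+L^{-1/2}|v-v'|^{1/2}\,\|w\|_{L^2([v,v'])L^2}.$$
The same bound holds for the probe. The families $\mathcal O/\eta$ and $\mathcal O_p$ are thus equicontinuous on compact subsets of $v>0$, and both are bounded by $Ce^{-\gamma v}$.

Every sequence with $\tau,\delta\to0$ therefore has a locally uniformly convergent subsequence. The function $\Pi$ is analytic and $\Pi(0)\neq0$, so its zeros are isolated and (6.3) determines the Laplace transform of the limit. Uniqueness of the Laplace transform proves (6.4) and (6.5).
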